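\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=70pt]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\Per}{\mathcal P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Optimal bounds for the Schwarzian derivative on complex projective tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cremaschi and Giovannini showed that, on a long complex projective tube of core length $\ell$, the Schwarzian derivative and its pairings with infinitesimal earthquakes and graftings agree with those of a round tube, up to errors with exponential factor $e^{-\pi^2/(2\ell)}$. We determine the largest possible errors, for every core length and every width. For long tubes the optimal factors are $e^{-2\pi^2/\ell}$ and $e^{-4\pi^2/\ell}$. We then solve the same extremal problems along short geodesics when the developing map is a covering, as it is for a convex co-compact hyperbolic $3$-manifold. The extremals are four-punctured spheres. This gives the best constant for the variation of the renormalized volume under earthquakes on short compressible curves.
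\end{abstract}

\maketitle

\section{Introduction and results}

A complex projective structure on a hyperbolic surface is determined by the Schwarzian derivative
\[S(f)=S_f\,dz^2,\qquad S_f=\Big(\frac{f''}{f'}\Big)'-\frac12\Big(\frac{f''}{f'}\Big)^2,\]
of its developing map $f\colon\HH\to\CP$. On the boundary at infinity of a convex co-compact hyperbolic $3$-manifold, this quadratic differential gives the derivative of the renormalized volume \cite{KS}. It is bounded when $f$ is univalent, but it becomes large when a compressible geodesic is short \cite{KM}, and the renormalized volume then tends to $-\infty$ \cite{SW}. Cremaschi and Giovannini \cite{CG} identified the divergent part of $S(f)$ and estimated the remainder. Here we find the optimal form of their estimates.

\begin{definition}\label{def:tube}
Let $\ell,L>0$. A locally univalent map $f\colon\HH\to\CP$ has a \emph{tube of core length $\ell$ and width $L$} if $f(e^\ell z)=f(z)$ and $f$ induces an injective map on the quotient, by $z\mapsto e^\ell z$, of the open $L$-neighborhood of $i\R_+$. The \emph{core} $\gamma$ is the quotient of $i\R_+$. A projective surface has such a tube if its developing map does and $\gamma$ is a simple closed geodesic of the surface.
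\end{definition}

The \emph{long tubes} of \cite[Definition 4.1]{CG} are a special case. For these the surface is closed, $\ell\le\varepsilon_0=2\arsinh 1$, the width is $L_0(\ell)=\arsinh(1/\sinh(\ell/2))$, and injectivity holds on the closed tube. Moreover, after a M\"obius normalization, the image of the tube is essential in $\C^*$ and the maximal disk at each point of the tube is mapped into $\C^*$. About maximal disks we only need to know that $f$ maps them injectively onto round disks.

Given a tube, define the remainder $q$, its norm on the core, and its period by
\[S(f)=\frac1{2z^2}\Big(1+\frac{4\pi^2}{\ell^2}\Big)dz^2+q(z)\,dz^2,\qquad
\|q\|_\gamma=\max_{z\in i\R_+}|z^2q(z)|,\qquad
\Per=-\frac12\int_\gamma q(\dot\gamma,\dot\gamma)\,ds.\]
Here $\gamma$ has unit speed, so that $q(\dot\gamma,\dot\gamma)=z^2q(z)$. On a closed surface, let $\mu$ and $\nu$ be the infinitesimal earthquake and grafting along $\gamma$. The period records the errors in both pairings (see Section \ref{ssc:coord}):
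\begin{equation}\label{eq:pair}
\re\langle S(f),\mu\rangle=\im\Per,\qquad
\re\langle S(f),\nu\rangle=-\frac{\pi^2}{\ell}-\frac\ell4+\re\Per .
\end{equation}

For long tubes, \cite[Theorems 1.1 and 1.2]{CG} bound the hyperbolic norm of $q$ near the core by $O(e^{-\pi^2/(2\ell)}/\ell^2)$, and estimate the pairings with error terms $O(e^{-\pi^2/(2\ell)}/\ell)$. We know of no better published estimates. To state ours, put
\[G(t)=\sum_{n\ge1}\frac{nt^n}{1-t^n}=t+3t^2+4t^3+\cdots,\qquad m=\frac{2\pi}{\ell}\arctan(\sinh L).\]
Thus $1-24G$ is the Eisenstein series of weight two. The tube is the set $|r|<m$, where $r=\frac{2\pi}\ell(\frac\pi2-\arg z)$.

\begin{theorem}\label{thm:point}
Let $f$ have a tube of core length $\ell$ and width $L$. At every point $z$ of the tube,
\[\Big|\frac{\ell^2}{4\pi^2}z^2q(z)+12\,G(e^{-4m})\Big|\le 6\sum_{n\ge1}\frac{n\cosh(2nr)}{\sinh(2nm)} .\]
In particular
\[\|q\|_\gamma\le\frac{48\pi^2}{\ell^2}\,G(e^{-2m}).\]
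For all $\ell$, $L$ and $z$, each right-hand side is the supremum of the left-hand side over projective structures on closed surfaces of arbitrary genus. If $\ell\le\varepsilon_0$ and $L=L_0(\ell)$, it is also the supremum over long tubes.
\end{theorem}

\begin{theorem}\label{thm:period}
Let $f$ have a tube of core length $\ell$ and width $L$. Then
\[|\Per|\le\frac{24\pi^2}{\ell}\,G(e^{-4m}).\]
For all $\ell$ and $L$ the bound is optimal in the sense of Theorem \ref{thm:point}, even with $\re\Per$ in place of $|\Per|$.
\end{theorem}

For a long tube $m>\pi^2/\ell-\pi$, and the difference tends to $0$ with $\ell$. The suprema of $\|q\|_\gamma$ and $|\Per|$ are therefore asymptotic to
\[48\pi^2e^{2\pi}\,\frac{e^{-2\pi^2/\ell}}{\ell^2}\qquad\text{and}\qquad 24\pi^2e^{4\pi}\,\frac{e^{-4\pi^2/\ell}}{\ell}.\]
The hyperbolic norm of $q$ is $O(e^{-2\pi^2/\ell}/\ell^2)$ on the whole neighborhood $|r|<1$ used in \cite{CG}. So the exponents of \cite{CG} are multiplied by four and by eight, and they cannot be improved further. No assumption on $\ell$ or on maximal disks is needed for the two theorems.

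The inequality behind Theorem \ref{thm:point} is the case of an annulus in the classical theory of Gr\"otzsch and of Bergman and Schiffer \cite{BS}. Our contribution there is to apply it to tubes and to prove that it remains optimal on closed surfaces. Theorem \ref{thm:period} does not follow by integrating it. It rests on a sharp bound for the mean of the Schwarzian of a univalent map of an annulus, Proposition \ref{prop:mean}, which appears to be new.

\medskip
\textbf{Coverings and hyperbolic $3$-manifolds.}
For a convex co-compact manifold, $f$ is the universal covering of a component $\Omega$ of the domain of discontinuity. A compressible simple closed geodesic lifts to a simple closed geodesic of $\Omega$ with the same length. Coverings are more rigid than general developing maps, and their extremals are different. Let $\mathcal F_\ell$ be the family of four-punctured spheres obtained by gluing, with arbitrary twist, two pairs of pants that each have two cusps and a boundary geodesic $\gamma$ of length $\ell$.

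\begin{theorem}\label{thm:cover}
Let $f$ be the universal covering of a hyperbolic domain $\Omega\subset\CP$, and let $\gamma\subset\Omega$ be a simple closed geodesic of length $\ell\le\varepsilon_0$, with lift $i\R_+$.
\begin{enumerate}
\item[(i)] We have
\[\|q\|_\gamma<960\pi^2\,\frac{e^{-2\pi^2/\ell}}{\ell^2},\qquad |\Per|<9600\pi^2\,\frac{e^{-4\pi^2/\ell}}{\ell}.\]
\item[(ii)] If $(\Omega,\gamma)\notin\mathcal F_\ell$, every value of $q(\dot\gamma,\dot\gamma)$ is interior to the convex hull of the values that it takes in $\mathcal F_\ell$. The same holds for $\Per$. Hence, for each fixed $\ell$, the maxima of $\|q\|_\gamma$, $|\Per|$, $\pm\re\Per$ and $\pm\im\Per$ are attained, and only by members of $\mathcal F_\ell$.
\item[(iii)] These maxima equal the suprema over compressible simple closed geodesics of length $\ell$ on the boundaries of genus two Schottky manifolds. The constants in \textup{(i)} are best possible, and the second is so for each of $|\re\Per|$ and $|\im\Per|$.
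\end{enumerate}
\end{theorem}

Let $V_R$ denote the renormalized volume. The next statement improves \cite[Theorem 1.3]{CG}.

\begin{theorem}\label{thm:VR}
Let $M_0$ be a convex co-compact hyperbolic $3$-manifold, and let $\gamma$ be a compressible simple closed geodesic of length $\ell\le\varepsilon_0$ in its conformal boundary. Let $M_s$ be obtained by an earthquake of parameter $s\in\R$ along $\gamma$. Then
\[|V_R(M_s)-V_R(M_0)|\le 9600\pi^2\,\frac{e^{-4\pi^2/\ell}}{\ell}\,\operatorname{dist}(s,\ell\mathbb Z),\]
and the constant $9600\pi^2$ is best possible.
\end{theorem}

Two related questions are not settled here. For coverings with $\ell>\varepsilon_0$, Theorems \ref{thm:point} and \ref{thm:period} apply with $L=\arsinh(1/\sinh(\ell/4))$, by Lemma \ref{lem:collar}, but we do not identify the extremal domains. For general tubes, Lemma \ref{lem:fold} and Proposition \ref{prop:real} give the supremum of $|\im\Per|$ alone only up to a factor $1+O(e^{-4m})$.

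\subsection{Outline of the paper}
Section \ref{sec:back} expresses the Schwarzian of a tube through two Grunsky matrices, one for each side of the core. Section \ref{sec:model} computes it for the slit tubes that turn out to be extremal. Theorems \ref{thm:point} and \ref{thm:period} are proved in Section \ref{sec:tubes}. In Section \ref{sec:cover} we compare one side of a geodesic in a plane domain with a twice-punctured disk, and deduce Theorem \ref{thm:cover}. Section \ref{sec:VR} contains the application to the renormalized volume. An explicit computation on pairs of pants is deferred to Appendix \ref{app}.

\section{Notation and background}\label{sec:back}

\subsection{Tube coordinates and pairings}\label{ssc:coord}
Throughout,
\[\lambda=\frac{\ell}{2\pi},\qquad E=e^{-2\pi^2/\ell}=e^{-\pi/\lambda},\qquad A_m=\{e^{-m}<|w|<e^m\}.\]
The function $w=(z/i)^{i/\lambda}$ identifies $\HH/\langle z\mapsto e^\ell z\rangle$ with $A_{\pi^2/\ell}$. It sends the core to the unit circle $S^1$ and the tube to $A_m$, and $|w|=e^r$. So $f=F\circ w$ with $F$ univalent on $A_m$. Set
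\[H_F(w)=w^2S_F(w),\qquad J(F)=\frac1{2\pi}\int_0^{2\pi}H_F(e^{i\theta})\,d\theta .\]
The Schwarzian of $w(z)$ is $(1+\lambda^{-2})/(2z^2)$, and $dw/w=i\,dz/(\lambda z)$. The chain rule gives
\begin{equation}\label{eq:dict}
z^2q(z)=-\frac{4\pi^2}{\ell^2}H_F(w),\qquad \Per=\frac{2\pi^2}{\ell}J(F).
\end{equation}

For a holomorphic quadratic differential $Q$ on a closed surface, \cite[Lemma 5.1]{CGS} and \cite[Lemma 2.2]{CG} give
\[\re\langle Q,\mu\rangle=\frac12\int_\gamma\re Q(i\dot\gamma,\dot\gamma)\,ds,\qquad
\re\langle Q,\nu\rangle=-\frac12\int_\gamma\re Q(\dot\gamma,\dot\gamma)\,ds .\]
Taking $Q=S(f)$ yields \eqref{eq:pair}.

\subsection{Grunsky matrices}
We refer to \cite{Po} for the classical facts on univalent functions. Let $0<t<1$, and let $g(w)=w+O(1)$ be univalent on $|w|>\sqrt t$. Its \emph{Grunsky matrix} is the symmetric matrix $a$ defined by
\[\log\frac{g(w)-g(\zeta)}{w-\zeta}=-\sum_{n,k\ge1}\frac{a_{nk}}{\sqrt{nk}}\,\zeta^{-n}w^{-k}.\]
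Let $N=\diag(1,2,3,\dots)$. The Grunsky inequalities state that, in operator norm on square-summable sequences,
\begin{equation}\label{eq:gr}
\|t^{-N/2}\,a\,t^{-N/2}\|\le1,\qquad\text{and in particular}\quad |a_{nk}|\le t^{(n+k)/2}.
\end{equation}

Let $F$ be univalent on $A_m$ and put $t=e^{-2m}$. Let $U$ be the closed Jordan domain bounded by $F(S^1)$ that contains the image of $e^{-m}<|w|<1$. Attach the disk $\{|w|\ge1\}\cup\{\infty\}$ to $U$ by $F|_{S^1}$ and uniformize the resulting sphere. The coordinate $w$ then gives a univalent map $g(w)=w+O(1)$ on $|w|>\sqrt t$, unique up to an additive constant, and $U$ is identified with the closed interior of $g(S^1)$. We call $g$ and its Grunsky matrix $a$ the \emph{map and the matrix of the side $U$}. We write $b$ for the matrix of the other side, obtained in the same way from $F(1/w)$. Moving the origin of the core multiplies $a_{nk}$ by $e^{i(n+k)\theta}$ for some $\theta\in\R$.

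\begin{lemma}\label{lem:graph}
Let $\phi$ be holomorphic near $U$, and write $\phi\circ F=c+\sum_{n\ge1}(u_nw^n+v_nw^{-n})/\sqrt n$ near $S^1$. Then $v=au$.
\end{lemma}

\begin{proof}
We have $\phi\circ F=\tilde\phi\circ g$ with $\tilde\phi$ holomorphic on and inside $g(S^1)$. For $|\zeta|>1$, Cauchy's theorem shows that $\phi\circ F$ integrates to zero over $S^1$ against
\[\frac{g'(w)\,dw}{g(w)-g(\zeta)}=\Big(\frac1{w-\zeta}+\sum_{n,k}\sqrt{k/n}\;a_{nk}\,\zeta^{-n}w^{-k-1}\Big)dw .\]
The coefficient of $\zeta^{-n}$ in this integral is $2\pi i\,((au)_n-v_n)/\sqrt n$.
\end{proof}

\subsection{A sewing formula}
Normalize $F$ to be finite on $A_m$, and write
\begin{equation}\label{eq:kernel}
K_\zeta(w):=\frac{\zeta F'(\zeta)}{F(\zeta)-F(w)}=\frac{\zeta}{\zeta-w}+c(\zeta)+\sum_{n\ge1}\frac{u_n(\zeta)w^n+v_n(\zeta)w^{-n}}{\sqrt n}.
\end{equation}
The difference $K_\zeta(w)-\zeta/(\zeta-w)$ is holomorphic on $A_m\times A_m$, and its $w$-derivative on the diagonal is $\zeta S_F(\zeta)/6$. With the column vector $p(\zeta)=(\sqrt n\,\zeta^n)_{n\ge1}$, this reads
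\begin{equation}\label{eq:H}
\tfrac16H_F(\zeta)=p(\zeta)^Tu(\zeta)-p(1/\zeta)^Tv(\zeta).
\end{equation}
The next lemma is a genus zero form of the sewing formulas of Yamada \cite{Ya} and of Mason and Tuite \cite{MT}.

\begin{lemma}\label{lem:sew}
For every $\zeta\in A_m$,
\begin{equation}\label{eq:uv}
v=a\big(u+p(1/\zeta)\big),\qquad u=b\big(v-p(\zeta)\big).
\end{equation}
Moreover $H_F(1)=-6\,\Theta(a,b)$ and $J(F)=12\,\Lambda(a,b)$, where
\begin{align*}
\Theta(a,b)&=p(1)^T\big[(1-ab)^{-1}(a-ab)+(1-ba)^{-1}(b-ba)\big]p(1),\\
\Lambda(a,b)&=\tr\big(N(1-ba)^{-1}ba\big).
\end{align*}
\end{lemma}

\begin{proof}
If $|\zeta|>1$, then $F(\zeta)\notin U$ and $\zeta/(\zeta-w)=\sum_{n\ge0}(w/\zeta)^n$ on $S^1$. Lemma \ref{lem:graph}, applied to $K_\zeta$, gives the first identity. If $|\zeta|<1$, the expansion is $-\sum_{n\ge1}(\zeta/w)^n$, and the lemma for the other side gives the second. By \eqref{eq:gr}, all terms are holomorphic in $\zeta\in A_m$, so both identities hold throughout.

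Since $\|a\|,\|b\|\le t<1$, we can solve:
\[u=(1-ba)^{-1}\big(ba\,p(1/\zeta)-b\,p(\zeta)\big),\qquad v=(1-ab)^{-1}\big(a\,p(1/\zeta)-ab\,p(\zeta)\big).\]
The four matrices applied to $p$ have entries $O(t^{(n+k)/2})$. Substitute in \eqref{eq:H} and take $\zeta=1$ to obtain $\Theta$. Averaging over $S^1$ instead gives
\[\tfrac16J(F)=\tr\big(N(1-ba)^{-1}ba\big)+\tr\big(N(1-ab)^{-1}ab\big),\]
and the two traces are equal by transposition.
\end{proof}

\section{Model cases: slit tubes}\label{sec:model}

Keep $t=e^{-2m}$. For $|\zeta|=e^r$ put
\[s_n=t^{-n}-t^n,\qquad R=\sum_{n\ge1}\frac{n(|\zeta|^{2n}+|\zeta|^{-2n})}{s_n}=\sum_{n\ge1}\frac{n\cosh(2nr)}{\sinh(2nm)} .\]
Note that $\sum nt^n/s_n=G(t^2)$.

\begin{lemma}\label{lem:slit}
For $\zeta\in A_m$ and $|\omega|=1$ there is a univalent $F$ on $A_m$ with $H_F(\zeta)=12G(t^2)-6\omega R$.
\end{lemma}

\begin{proof}
Write $\omega=e^{2i\theta}$. By the parallel slit theorem there is a univalent map $K$ of $A_m$, with principal part $\zeta/(\zeta-w)$ at $\zeta$, whose image omits two segments of direction $e^{i\theta}$. Let $F$ be a finite M\"obius image of $K$. Then $K_\zeta-K$ is constant, so $\im(e^{-i\theta}K_\zeta)$ is constant on each boundary circle. In terms of Fourier coefficients,
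\[v_n=\omega t^n\,\overline{(u_n+\sqrt n\,\zeta^{-n})},\qquad u_n=\omega t^n\,\overline{(v_n-\sqrt n\,\zeta^{n})}.\]
Hence $u_n=\sqrt n\,(t^n\zeta^{-n}-\omega\bar\zeta^n)/s_n$ and $v_n=\sqrt n\,(\omega\bar\zeta^{-n}-t^n\zeta^n)/s_n$. Now use \eqref{eq:H}.
\end{proof}

\begin{lemma}\label{lem:fold}
For $|x|,|y|\le t$ there is a univalent $F$ on $A_m$ with $J(F)=12\,G(xy)$.
\end{lemma}

\begin{proof}
The map $g_x(w)=w+x/w$ is univalent on $|w|>\sqrt t$ and has Grunsky matrix $\diag(x^n)$. Glue the closed interiors of the ellipses $g_x(S^1)$ and $g_y(S^1)$ by $g_x(w)\sim g_y(1/w)$. The result is a sphere in which $A_m$ embeds with $a=\diag(x^n)$ and $b=\diag(y^n)$. Apply Lemma \ref{lem:sew}.
\end{proof}

For $x=y=t$ the image is the complement of two arcs of a circle, that is, a Teichm\"uller ring.

\section{Schwarzian derivative on projective tubes}\label{sec:tubes}

We first show that the models are extremal among univalent maps of $A_m$. We then approximate them by projective structures on closed surfaces.

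\subsection{Pointwise estimates}
The following inequality is classical \cite{BS}. We include the short proof.

\begin{proposition}\label{prop:disk}
If $F$ is univalent on $A_m$, then $|H_F(\zeta)-12G(t^2)|\le6R$ for all $\zeta\in A_m$.
\end{proposition}

\begin{proof}
By \eqref{eq:gr} and \eqref{eq:uv},
\[\sum t^{-n}|v_n|^2\le\sum t^n|u_n+\sqrt n\,\zeta^{-n}|^2,\qquad \sum t^{-n}|u_n|^2\le\sum t^n|v_n-\sqrt n\,\zeta^{n}|^2,\]
and the right-hand sides are finite. Adding and completing squares gives
\[\sum s_n\Big(\Big|u_n-\frac{\sqrt n\,t^n\zeta^{-n}}{s_n}\Big|^2+\Big|v_n+\frac{\sqrt n\,t^n\zeta^{n}}{s_n}\Big|^2\Big)\le R .\]
The Cauchy--Schwarz inequality and \eqref{eq:H} now yield $|\frac16H_F(\zeta)-2G(t^2)|\le R$.
\end{proof}

\subsection{Estimates along earthquakes and grafting}

\begin{proposition}\label{prop:mean}
If $F$ is univalent on $A_m$, then $|J(F)|\le12\,G(e^{-4m})$.
\end{proposition}

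The proof has two steps. The first separates the two sides of the core, and the second bounds the contribution of one side. For a finite square matrix with $\|a\|<1$, set
\[\Psi(a)=\tr\big(N\,a^*a(1-a^*a)^{-1}\big).\]

\begin{lemma}\label{lem:hua}
For finite matrices with $\|a\|,\|b\|<1$ we have $|\Lambda(a,b)|^2\le\Psi(a)\Psi(b^*)$.
\end{lemma}

\begin{proof}
We use Hua's identity \cite{Hua}, which is checked by expanding both sides:
\[(1-ab)(1-b^*b)^{-1}(1-ab)^*=1-aa^*+(a-b^*)(1-bb^*)^{-1}(a-b^*)^* .\]
The last term is positive semidefinite, so $(1-b^*b)^{1/2}(1-ab)^{-1}(1-aa^*)^{1/2}$ is a contraction. Also $(1-ba)^{-1}ba=b(1-ab)^{-1}a$. For the $n$-th basis vector $e_n$ we obtain
\begin{align*}
\big|[(1-ba)^{-1}ba]_{nn}\big|&\le\|(1-aa^*)^{-1/2}ae_n\|\,\|(1-b^*b)^{-1/2}b^*e_n\|\\
&=[a^*a(1-a^*a)^{-1}]_{nn}^{1/2}\,[bb^*(1-bb^*)^{-1}]_{nn}^{1/2}.
\end{align*}
Multiply by $n$, sum, and apply the Cauchy--Schwarz inequality.
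\end{proof}

The next proof uses the interpolation technique familiar from Araki--Lieb--Thirring inequalities.

\begin{lemma}\label{lem:trace}
If $a$ is a finite symmetric matrix with $\|e^{mN}ae^{mN}\|\le1$, then $\Psi(a)\le G(e^{-4m})$.
\end{lemma}

\begin{proof}
Write the nonzero singular values of $a$ as $e^{-2mx_i}$, with $0<x_1\le\dots\le x_d$. By the Takagi factorization there are orthonormal vectors $v_i$ with $av_i=e^{-2mx_i}\bar v_i$. Put $y_i=\langle Nv_i,v_i\rangle$ and $\varphi(x)=1/(e^{4mx}-1)$. Then $\Psi(a)=\sum y_i\varphi(x_i)$. We claim that
\begin{equation}\label{eq:major}
\sum_{i\le k}i\ \le\ \sum_{i\le k}y_i\ \le\ \sum_{i\le k}x_i\qquad(1\le k\le d).
\end{equation}

The first inequality is Ky Fan's minimum principle for $N$. For the second, consider
\[D(z)=\det\big(v_i^Te^{zN}ae^{zN}v_j\big)_{i,j\le k},\]
an entire function that is bounded on the strip $0\le\re z\le m$. The value $D(0)$ is the product of the $k$ largest singular values of $a$. Hence $|D|\le D(0)$ on $\re z=0$, while $|D|\le1$ on $\re z=m$. By the three lines theorem, $|D(s)|\le D(0)^{1-s/m}$ for $0\le s\le m$, with equality at $s=0$. Comparing logarithmic derivatives there gives
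\[2\sum_{i\le k}y_i=\frac{D'(0)}{D(0)}\le-\frac{\log D(0)}m=2\sum_{i\le k}x_i ,\]
which proves \eqref{eq:major}.

The numbers $\varphi(x_i)$ are positive and nonincreasing. Summation by parts and \eqref{eq:major} therefore give $\Psi(a)\le\sum h(x_i)$, where $h(x)=x\varphi(x)$. The function $h$ is decreasing and convex on $(0,\infty)$, so the numbers $-h'(x_i)$ are also positive and nonincreasing. A second summation by parts gives
\[\sum_{i\le d}\big(h(i)-h(x_i)\big)\ge\sum_{i\le d}\big(-h'(x_i)\big)(x_i-i)\ge0 .\]
Finally $\sum_{i\ge1}h(i)=G(e^{-4m})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
The upper left $d\times d$ blocks $a_d,b_d$ are symmetric and satisfy \eqref{eq:gr}, and so does $b_d^*$. The two lemmas give $|\Lambda(a_d,b_d)|\le G(e^{-4m})$. By the decay of the entries, $a_d\to a$ in norm and $Nb_d\to Nb$ in trace norm. So $\Lambda(a_d,b_d)\to\Lambda(a,b)=J(F)/12$.
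\end{proof}

\subsection{Realization on closed surfaces}

\begin{proposition}\label{prop:real}
Fix $\ell$ and $L$, and let $F$ be univalent near $\overline{A_m}$. There are projective structures on closed surfaces, with tubes of core length $\ell$ and width $L$, whose maps $F_j$ converge to $F$ uniformly near $\overline{A_m}$. If $\ell\le\varepsilon_0$ and $L=L_0(\ell)$, the tubes can be taken to be long tubes.
\end{proposition}

\begin{proof}
Put $M=\pi^2/\ell$. Choose $m'\in(m,M)$ with $F$ univalent near $\overline{A_{m'}}$, and normalize $F(\overline{A_{m'}})$ to be an essential annulus in $\C^*$. The function
\[\sum_{k\ge1}8^{-k}\Big((we^{-m'})^{2^k}+(we^{m'})^{-2^k}\Big)\]
is Lipschitz on $\overline{A_{m'}}$, so adding a small multiple of it to $F$ preserves injectivity and the normalization. It suffices to approximate these perturbations. By Hadamard's gap theorem, we may thus assume that $F$ is continuous and injective on $\overline{A_{m'}}$ and has no meromorphic continuation across any point of $\partial A_{m'}$.

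\emph{Step 1: quadratic differentials.} Take a closed hyperbolic surface with a simple closed geodesic of length $\ell$. Its annular cover is $A_M$. By Scott's theorem \cite{Sc}, each compact subset of this cover embeds in an intermediate finite cover. We get closed surfaces $X_j$ covered by $A_M$, and numbers $M_j\to M$, such that $A_{M_j}$ embeds in $X_j$.

Let $V_j$ be the space of functions $\phi$ on $A_M$ such that $\phi\,dw^2$ is the pull-back of a holomorphic quadratic differential on $X_j$. For a Laurent polynomial $\psi$, the differential $\psi\,dw^2$ is integrable on $A_M$. Summing it over the sheets of $A_M\to X_j$ gives $\psi_j\in V_j$ with
\[\int_{A_{M_j}}|\psi_j-\psi|\le\int_{A_M\setminus A_{M_j}}|\psi|\longrightarrow0 .\]
Hence every holomorphic function on $A_{m'}$ is a locally uniform limit of a sequence whose $j$-th term lies in $V_j$.

\emph{Step 2: trivial holonomy.} Put $\rho=(1+\lambda^2)/(2w^2)$. In the coordinate $w$, the structure on $X_j$ with Schwarzian $\phi\,dw^2$ is developed by a ratio of solutions of
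\[y''+\tfrac12(\rho+\phi)\,y=0.\]
For $\phi=S_F-\rho$ the monodromy around $S^1$ is $\pm I$. By variation of constants, its derivative in a direction $\psi$ is an element of $\mathfrak{sl}_2(\C)$ with coordinates $\oint\psi F^k/F'\,dw$, $k=0,1,2$, in a suitable basis. These three functionals are linearly independent. So there are Laurent polynomials $\psi^1,\psi^2,\psi^3$ for which the monodromy at $\phi=S_F-\rho+\sum c_k\psi^k$ is a local biholomorphism $\C^3\to\mathrm{SL}_2(\C)$ at $c=0$.

Choose $\phi_j,\psi_j^k\in V_j$ converging on $A_{m'}$ to $S_F-\rho$ and $\psi^k$. The corresponding monodromy maps converge locally uniformly in $c$, so they take the value $\pm I$ at points $c^{(j)}\to0$. The resulting structures on $X_j$ have developing maps $F_j\circ w$, with $F_j$ single-valued on $A_M$. Give $F_j$ the $2$-jet of $F$ at $1$. Then $F_j\to F$ locally uniformly on $A_{m'}$. For large $j$, the map $F_j$ embeds $\overline{A_m}$ as an essential annulus in $\C^*$.

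\emph{Step 3: maximal disks.} Suppose that the condition on maximal disks fails for infinitely many $j$. Then there are round disks $\Delta_j$ meeting $\{0,\infty\}$, and inverse branches $h_j\colon\Delta_j\to A_M$ of $F_j$ whose images contain points $w_j\in\overline{A_m}$. Pass to a subsequence so that $w_j\to w_*$, the $\Delta_j$ converge to a round disk or a once-punctured sphere $\Delta$, and $h_j\to h$ locally uniformly on $\Delta$. The closure of $\Delta$ contains $F(w_*)$ and meets $\{0,\infty\}$.

Let $W$ be a small round disk about $F(w_*)$. As $W\cap\Delta_j$ is connected, $h_j$ agrees there with the inverse of $F_j$ near $w_*$. So $h=F^{-1}$ on $W\cap\Delta$, and $h$ is univalent by Hurwitz's theorem. The identity $F\circ h=\mathrm{id}$ holds on a component of $h^{-1}(A_{m'})$. If that component had a boundary point in $\Delta$, then $h^{-1}$ would continue $F$ across a point of $\partial A_{m'}$. Hence $\Delta\subset F(A_{m'})$. This is impossible, because $F(\overline{A_{m'}})$ is a compact subset of $\C^*$.
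\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:point} and \ref{thm:period}]
The inequalities follow from \eqref{eq:dict} and Propositions \ref{prop:disk} and \ref{prop:mean}. On the core we use that $12G(t^2)+6R=12G(t)$ when $r=0$.

For optimality, take the models of Section \ref{sec:model} on $A_{m''}$ with $m''>m$, choosing $\omega=-1$ in Lemma \ref{lem:slit} and $x=y=e^{-2m''}$ in Lemma \ref{lem:fold}. Apply Proposition \ref{prop:real}, and let $m''$ decrease to $m$.
\end{proof}

\section{Schwarzian derivative of covering maps}\label{sec:cover}

In this section $\gamma$ is a simple closed geodesic of length $\ell$ in a hyperbolic domain $\Omega$, and $U$ is one of the two closed Jordan domains that it bounds. We compare the matrix of $U$ with that of a twice-punctured disk. The key point is that the difference is controlled by the loss in the leading entry.

\subsection{Collars and pairs of pants}
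For a pair of pants $P$ bounded by $\gamma,\gamma_1,\gamma_2$, let $2\pi\lambda_i$ be the length of $\gamma_i$, with $\lambda_i=0$ for a cusp. Put
\[\sigma=\lambda_1^2+\lambda_2^2,\qquad L_1=\arsinh\frac1{\sinh(\ell/4)},\qquad\text{and, from now on,}\quad t=e^\pi E .\]

\begin{lemma}\label{lem:collar}
For every $\ell>0$, the open half-collar of $\gamma$ of width $L_1$ is embedded in $U$. It contains the region $\sqrt t<|w|\le1$, so the map $g$ of $U$ is univalent on $|w|>\sqrt t$.

If $U\cap\Omega$ is a funnel, $g$ is univalent on $|w|>\sqrt E$. Otherwise $U\cap\Omega$ contains a geodesic pair of pants $P$ adjacent to $\gamma$ such that:
\begin{enumerate}
\item[(a)] if $\ell\le\varepsilon_0$, then $g$ is univalent on $|w|^2>E\exp\big(3.25/\sqrt{1+\pi^2\sigma/2}\big)$;
\item[(b)] if $\sigma\le1/10$, then the half-collar of width $L_1$ lies in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
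Let $d$ be the largest width of an embedded open half-collar in $U$. Then $g$ is univalent on
\begin{equation}\label{eq:radius}
|w|^2>E\exp\Big(\frac2\lambda\arctan\frac1{\sinh d}\Big).
\end{equation}
The case $d=\infty$ is that of a funnel. Otherwise the half-collar touches itself, and $U$ contains a simple geodesic arc of length $2d$ orthogonal to $\gamma$ at both ends. A regular neighborhood in $U$ of $\gamma$ and this arc is a pair of pants. Its two other boundary curves are essential, as there are no geodesic bigons. The three curves enclose disjoint nonempty parts of $\CP\setminus\Omega$, so they are pairwise non-homotopic. Straightening them gives $P$.

The arc and the seams cut $P$ into right-angled pentagons, degenerate at cusps. Let $d_i$ be the distance in $P$ from $\gamma$ to $\gamma_i$. The pentagon formula \cite[Chapter 2]{Bu} gives $u_1+u_2=\ell/2$ with
\[\sinh u_i\,\sinh d=\cosh(\pi\lambda_i),\qquad\text{and}\qquad \sinh d_i\,\sinh(\pi\lambda_i)=\cosh d\quad\text{if }\lambda_i>0 .\]
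Since $\sinh u_1\sinh u_2\le\sinh^2(\ell/4)$,
\begin{equation}\label{eq:d}
\sinh d\ \ge\ \frac{\sqrt{\cosh(\pi\lambda_1)\cosh(\pi\lambda_2)}}{\sinh(\ell/4)}\ \ge\ \frac{\sqrt{1+\pi^2\sigma/2}}{\sinh(\ell/4)} .
\end{equation}
Thus $d\ge L_1$, and $\arctan\sinh(\ell/4)\le\pi\lambda/2$ gives the claim about $\sqrt t$. For $\ell\le\varepsilon_0$ we have $2\sinh(\ell/4)/\lambda\le3.25$, so \eqref{eq:radius} and \eqref{eq:d} give (a). If $\lambda_i^2\le1/10$, then $\sinh^2(\pi\lambda_i)\le\cosh(\pi\lambda_i)$. With \eqref{eq:d} this gives $d_i\ge L_1$, which is (b).
\end{proof}

Given any pair of pants $P$, fill in its cusps and attach a unit disk to each geodesic $\gamma_i$ by a constant speed parametrization. The result is a disk bounded by $\gamma$. Let $g^P$ and $a^P$ be its map and its matrix. After capping $\gamma$ too, we have a sphere containing the complete surface $\Omega_P$ obtained by adding funnels to $P$. Lemma \ref{lem:collar} applies to $\Omega_P$, so it holds for $g^P$, with $P$ as the pair of pants.

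An index $0$ will refer to the case $\sigma=0$ of two cusps. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:pants}
Let $\ell\le\varepsilon_0$ and $\sigma\le1/10$. For a suitable origin on $\gamma$ we have $a^P_{nk}=\kappa^{n+k}B_{nk}$, where $\kappa>0$ and the following hold.
\begin{enumerate}
\item[(a)] For fixed $\ell$, $B_{nk}$ is a real polynomial of degree at most $n+k$ in $(\lambda_1^2,\lambda_2^2)$. If $n+k$ is odd, $B^0_{nk}=0$.
\item[(b)] $B^0_{11}=\dfrac{5+\lambda^2}{4(4+\lambda^2)}$, \ $|B_{11}-B^0_{11}|\le0.4\,\sigma B^0_{11}$, \ and \ $|B_{12}|\le\sqrt2\,\sigma B^0_{11}$.
\item[(c)] $8e^{-2\lambda^2/3}\sqrt E\le\kappa_0\le8\sqrt E$, \ and \ $2.89\,\sigma\le\log(\kappa_0/\kappa)\le4.21\,\sigma$.
\end{enumerate}
\end{lemma}

\subsection{Comparison with the twice-punctured disk}
Assume now that $\ell\le\varepsilon_0$. Evaluating increasing functions at $\lambda=\arsinh(1)/\pi$ gives
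\[\lambda^2\le0.08,\qquad E\le1.38\cdot10^{-5},\qquad E\le1.75\cdot10^{-4}\lambda^2 .\]
Put $\beta=a^0_{11}=\kappa_0^2B^0_{11}$. By Lemma \ref{lem:pants},
\begin{equation}\label{eq:beta}
17.9\,E\le\beta\le20E\,(1-0.049\lambda^2),\qquad \lim_{\ell\to0}\beta/E=20 .
\end{equation}
In particular $t\le1.3\beta$ and $t^2\le30E\beta$.

We use the submultiplicative norm $\|c\|_*=\sum\sqrt{nk}\,|c_{nk}|$, which dominates both $|p(1)^Tc\,p(1)|$ and $|\tr(Nc)|$. We have
\begin{equation}\label{eq:sums}
\sum_{n+k=j}\sqrt{nk}\le\binom j2,\qquad \sum_{j\ge2}\binom j2t^{j/2}=\frac{t}{(1-\sqrt t)^3}\le1.06\,t .
\end{equation}
For $|x|\le1$ define $a^0(x)_{nk}=x^{(n+k)/2}a^0_{nk}$. Only even $n+k$ occur, so this is holomorphic in $x$. The values with $|x|=1$ are the matrices of the twice-punctured disk, for all choices of origin.

Let $e_{11}$ be the matrix unit. Summing \eqref{eq:gr} over even $n+k\ge4$ gives
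\begin{equation}\label{eq:tail}
\begin{aligned}
\|a^0(x)-\beta xe_{11}\|_*&\le6.01\,t^2|x|^2\le181E\beta|x|^2\le0.0025\,\beta,\\
\|\partial_xa^0(x)-\beta e_{11}\|_*&\le12.02\,t^2\le0.005\,\beta .
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:key}
Let $\ell\le\varepsilon_0$ and let $a$ be the matrix of $U$. There is $x$ with $|x|\le1$ and
\[\|a-a^0(x)\|_*\le\tfrac23\,\beta\,(1-|x|).\]
Moreover $|x|<1$ unless $U\cap\Omega$ is a twice-punctured disk.
\end{proposition}

\begin{proof}
\emph{Case 1: $U\cap\Omega$ is a funnel, or the pair of pants of Lemma \ref{lem:collar} has $\sigma\ge1/10$.} That lemma and \eqref{eq:gr} give $|a_{11}|\le14.3E\le0.8\beta$. Take $x=a_{11}/\beta$. By \eqref{eq:sums} and \eqref{eq:tail},
\[\|a-a^0(x)\|_*\le0.06\,t+0.0025\,\beta\le0.081\,\beta<\tfrac23\beta(1-|x|).\]

\emph{Case 2: $\sigma\le1/10$.} A change of origin only rotates $x$, so we use the origin of Lemma \ref{lem:pants}. If $\sigma=0$ then $a=a^0(1)$. Assume $\sigma>0$ and take $x=(\kappa/\kappa_0)^2$. Then
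\begin{equation}\label{eq:gap}
1-x\ge1-e^{-5.78\sigma}\ge4.3\,\sigma .
\end{equation}
We compare $a$ with $a^P$, and then $a^P$ with $a^0(x)$.

\smallskip
\emph{Replacing the rest of $U$ by round caps.} Suppose $\lambda_i>0$, and let $U_i\subset U$ be the closed Jordan domain bounded by $\gamma_i$. By Lemma \ref{lem:collar} for $\gamma_i$, its map $g_i(w)=w+\sum_{n\ge1}c_nw^{-n}$ is univalent on $|w|^2>t_i$, where
\[t_i=e^{\pi-\pi/\lambda_i}\le e^{\pi-\pi/\sqrt\sigma}\le0.0113\,\sigma .\]
The area theorem gives $|c_n|\le t_i^{(n+1)/2}$, so
\[\sum n|c_n|\le\frac{t_i}{(1-\sqrt{t_i})^2}\le\eta:=0.013\,\sigma.\]
Thus $w+\sum c_n\bar w^n$ is a quasiconformal map of the closed unit disk onto the closed interior of $g_i(S^1)$, which is conformally $U_i$. It parametrizes $\gamma_i$ with constant speed, and its Beltrami coefficient is bounded by $\eta$.

Use these maps on the caps of $\gamma_1,\gamma_2$ and the identity elsewhere. We get a quasiconformal map from the sphere defining $g^P$ to the sphere defining $g$. Its Beltrami coefficient $\mu_1$ is bounded by $\eta$, and vanishes on $g^P(\{|w|>\sqrt t\})$ by Lemma \ref{lem:collar}(b).

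We now argue as in Lehto's majorant principle \cite{Le}. For $|s|<1$, let $\Phi_s(\zeta)=\zeta+o(1)$ be the quasiconformal map with coefficient $s\mu_1/\eta$. The maps $\Phi_s\circ g^P$ are univalent on $|w|>\sqrt t$ and depend holomorphically on $s$. Their Grunsky matrix is $a^P$ at $s=0$ and $a$ at $s=\eta$. The Schwarz lemma and \eqref{eq:gr} give $|a_{nk}-a^P_{nk}|\le2\eta\,t^{(n+k)/2}$. Hence
\begin{equation}\label{eq:caps}
\|a-a^P\|_*\le2.12\,\eta t\le0.04\,\sigma\beta .
\end{equation}

\smallskip
\emph{Shrinking $\gamma_1$ and $\gamma_2$ to cusps.} The entries of $a^P-a^0(x)$ are $\kappa^{n+k}(B_{nk}-B^0_{nk})$, and $\kappa\le\kappa_0$. By Lemma \ref{lem:pants}(b), the entry with $n+k=2$ contributes at most $0.4\sigma\beta$ to the norm. Those with $n+k=3$ contribute at most $4\kappa_0\sigma\beta\le0.12\sigma\beta$.

For $j=n+k\ge4$, consider the pairs of pants with parameters $(s/\sigma)(\lambda_1^2,\lambda_2^2)$, for $0\le s\le1/10$. Then $B_{nk}(s)$ is a polynomial of degree at most $j$. Lemmas \ref{lem:collar}(a) and \ref{lem:pants}(c) give
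\[\kappa_0^j|B_{nk}(s)|\le\Big(E\exp\Big(8.42\,s+\frac{3.25}{\sqrt{1+\pi^2s/2}}\Big)\Big)^{j/2}\le(34E)^{j/2},\]
since the argument of the exponential is convex in $s$ and is less than $\log34$ at both endpoints. By Markov's inequality, a polynomial of degree at most $j$ on an interval of length $1/10$ has derivative bounded by $20j^2$ times its maximum modulus. So the entries with $n+k\ge4$ contribute at most
\[10\,\sigma\sum_{j\ge4}j^3(j-1)(34E)^{j/2}\le2040\,(34E)^2\sigma\le1.82\,\sigma\beta .\]

Adding these bounds to \eqref{eq:caps} gives $\|a-a^0(x)\|_*\le2.38\,\sigma\beta$. By \eqref{eq:gap}, this is less than $\frac23\beta(1-x)$.
\end{proof}

\subsection{The extremal domains}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Place the origin $w=1$ at an arbitrary point of $\gamma$, and let $a,b$ be the matrices of the two sides. By \eqref{eq:dict} and Lemma \ref{lem:sew},
\begin{equation}\label{eq:final}
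q(\dot\gamma,\dot\gamma)=-\frac{24\pi^2}{\ell^2}\,\Theta(a,b)\quad\text{at that point},\qquad \Per=\frac{24\pi^2}{\ell}\,\Lambda(a,b).
\end{equation}
Let $x,y$ be given by Proposition \ref{prop:key} for $a,b$, and put $\beta_1=(1+181E)\beta$. By \eqref{eq:tail}, $\|a^0(x)\|_*\le\beta_1|x|$, and therefore $\|a\|_*,\|b\|_*\le\beta_1$.

\smallskip
(i) We have $(1+181E)(1+20E)\le1+0.036\lambda^2$. With \eqref{eq:beta} this gives $\beta_1/(1-\beta_1)<20E$. Expanding the inverses in geometric series,
\[|\Theta(a,b)|\le\frac{2\beta_1}{1-\beta_1}<40E,\qquad|\Lambda(a,b)|\le\frac{\beta_1^2}{1-\beta_1^2}<400E^2 .\]
Now use \eqref{eq:final}.

\smallskip
(ii) Put $\Theta_0(x,y)=\Theta(a^0(x),a^0(y))$. By cyclicity of the trace, $\Lambda(a^0(x),a^0(y))$ is a function $\Lambda_0(xy)$ of the product alone. The torus $|x|=|y|=1$ corresponds to the members of $\mathcal F_\ell$, with all choices of origin. The geometric series and \eqref{eq:tail} give
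\begin{equation}\label{eq:der}
|\partial_x\Theta_0-\beta|,\ |\partial_y\Theta_0-\beta|\le0.01\,\beta,\qquad|\Lambda_0'-\beta^2|\le0.01\,\beta^2
\end{equation}
on the closed bidisk and the closed disk. The same series and Proposition \ref{prop:key} give
\begin{align*}
|\Theta(a,b)-\Theta_0(x,y)|&\le\frac{\|a-a^0(x)\|_*+\|b-a^0(y)\|_*}{(1-\beta_1)^2}\le0.7\,\beta\,(2-|x|-|y|),\\
|\Lambda(a,b)-\Lambda_0(xy)|&\le\frac{\beta_1\|a-a^0(x)\|_*+\beta_1|x|\,\|b-a^0(y)\|_*}{(1-\beta_1^2)^2}\le0.7\,\beta^2(1-|xy|).
\end{align*}

Fix $|\omega|=1$. For $|u|\le1$ write $\hat u=u+\bar\omega(1-|u|)$, which lies in the closed unit disk. Integrating \eqref{eq:der} along segments and using the last two estimates, we get
\begin{align*}
\re\omega\Theta(a,b)&\le\re\omega\Theta_0(\hat x,\hat y)-0.29\,\beta\,(2-|x|-|y|),\\
\re\omega\Lambda(a,b)&\le\re\omega\Lambda_0(\widehat{xy})-0.29\,\beta^2(1-|xy|).
\end{align*}
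By the maximum principle, the first terms on the right are at most their maxima over the torus and the circle. If $(\Omega,\gamma)\notin\mathcal F_\ell$, then $|xy|<1$ and the subtracted terms are positive. As $\omega$ is arbitrary, this proves (ii).

\smallskip
(iii) By \eqref{eq:tail}, on the torus we have $\Theta_0(1,1)=2\beta(1+O(E))$ and $\Lambda_0(xy)=\beta^2xy\,(1+O(E))$. Since $\beta/E\to20$, the choices $x=y=1$ and $xy=i$ show that the constants cannot be lowered.

It remains to approximate a member of $\mathcal F_\ell$ by Schottky domains. Let $\gamma$ separate the punctures $p_1,p_2$ from $p_3,p_4$. Take two loxodromic maps of multiplier $\epsilon$, with these pairs as fixed points. For small $\epsilon$ they generate a Schottky group, and $\gamma$ lies in its standard fundamental domain. So $\gamma$ projects to a compressible simple closed curve.

As $\epsilon\to0$ the limit set converges to $\{p_1,\dots,p_4\}$. By Hejhal's theorem \cite{He}, normalized universal coverings converge locally uniformly when hyperbolic domains converge, in the sense of Carath\'eodory, to a hyperbolic domain. Hence the geodesic length of $\gamma$, the remainder $q$ and the period $\Per$ all converge. Apply this to a path of four-punctured spheres through the given one, along which the length of $\gamma$ increases strictly. By the intermediate value theorem, the approximating Schottky groups can be chosen so that the length is exactly $\ell$.
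\end{proof}

\section{Applications to renormalized volume}\label{sec:VR}

We use the variational formula of Krasnov and Schlenker \cite{KS}, normalized as in \cite{CG}. If $f$ develops the conformal boundary of a convex co-compact manifold, then $dV_R=\re\langle S(f),\cdot\rangle$ on the tangent space of the Teichm\"uller space of that boundary.

\begin{proof}[Proof of Theorem \ref{thm:VR}]
The length of $\gamma$ is constant along the earthquake. By \eqref{eq:pair}, the derivative of $V_R(M_s)$ is the value of $\im\Per$ for $M_s$, which is bounded by Theorem \ref{thm:cover}(i). The earthquake of parameter $\ell$ is a Dehn twist along $\gamma$. This twist extends over a compressing disk, so $M_{s+\ell}$ is isometric to $M_s$. Integrating from the nearest point of $\ell\mathbb Z$ gives the inequality. Letting $s\to0$ and using Theorem \ref{thm:cover}(iii) shows that the constant is optimal.
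\end{proof}

\appendix
\section{The capped pair of pants}\label{app}

We prove Lemma \ref{lem:pants}. The hypergeometric description of a pair of pants is due to Hadasz and Jask\'olski \cite{HJ}. F{\i}rat \cite{Fi} derived from it the formula for $\kappa$, up to an integer that he determined numerically. We redo the computation and determine that integer in the range we need.

\subsection{The coefficients}
On the sphere obtained by capping all of $\partial P$, let $\xi$ be the coordinate in which the centers of the caps of $\gamma,\gamma_1,\gamma_2$ are $\infty,1,-1$. Choose the origin on $\gamma$ so that $\xi=w/\kappa+O(1)$ with $\kappa>0$. Then $g^P=\kappa\xi$. Hence $a^P_{nk}=\kappa^{n+k}B_{nk}$, where $B$ is the Grunsky matrix of the germ of $\xi$ as a function of $w/\kappa$.

Near $\gamma$, the hyperbolic structure of $P$ is developed into the right half-plane by $D=w^{-i\lambda}$. This formula continues $D$ over the punctured cap, and the same applies at $\gamma_1$ and $\gamma_2$. So the Schwarzian of $D$ with respect to $\xi$ is a quadratic differential $T\,d\xi^2$ whose only singularities are double poles at the three centers. Their coefficients are $\delta=(1+\lambda^2)/2$ and $(1+\lambda_i^2)/2$, also in the case of cusps. With $\chi=\lambda_1^2-\lambda_2^2$, it follows that
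\[T=\frac{\delta\xi^2+\chi\xi+2+\sigma-\delta}{(\xi^2-1)^2}.\]

Write $\tau=\log(w/\kappa)=\log\xi+\sum_{j\ge1}c_j\xi^{-j}$. The chain rule gives $T=S_\tau+\frac12\lambda^2(\tau')^2$. Assign weight $j$ to $c_j$. The coefficient of $\xi^{-j-2}$ on the right is $-j(j^2+\lambda^2)c_j$ plus a polynomial of weight $j$ in $c_1,\dots,c_{j-1}$. By induction, $c_j$ is a real polynomial of degree at most $j$ in $(\lambda_1^2,\lambda_2^2)$, and it vanishes for odd $j$ when $\sigma=0$. Since $B_{nk}$ is a real polynomial of weight $n+k$ in the $c_j$, this proves (a).

Translating $\xi$ does not change $B$. Put $h=\chi/(1+\lambda^2)$ and $\xi_1=\xi-h$. Then
\[T=\delta\xi_1^{-2}+\big(2+\sigma+\delta-\tfrac32\chi h\big)\xi_1^{-4}-4h(2+\sigma-\chi h)\,\xi_1^{-5}+\cdots .\]
In this coordinate $c_1=0$, $c_2=-B_{11}$ and $c_3=-B_{12}/\sqrt2$. Therefore
\[B_{11}=\frac{5+\lambda^2+2\sigma-3\chi h}{4(4+\lambda^2)},\qquad \frac{B_{12}}{\sqrt2}=-\frac{4h(2+\sigma-\chi h)}{3(9+\lambda^2)} .\]
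Now $|h|\le\sigma$, $0\le\chi h\le\sigma^2$ and $8.4/27\le B_{11}^0$, which proves (b).

\subsection{The scale}
Put $y=2/(\xi+1)=2\kappa/w+O(w^{-2})$. The exponent differences at $y=0,1,\infty$ are $i\lambda,i\lambda_1,i\lambda_2$. Hence $D=(y/2\kappa)^{i\lambda}F_+(y)/F_-(y)$, where
\[F_\pm={}_2F_1(\alpha_\pm,\alpha'_\pm;1\pm i\lambda;y),\qquad
\alpha_\pm=\frac{1\pm i\lambda+i\lambda_1+i\lambda_2}2,\qquad \alpha'_\pm=\alpha_\pm-i\lambda_2 .\]
By Gauss's connection formula, the monodromy of $D$ around $y=1$ fixes the point
\[(2\kappa)^{-i\lambda}\,\frac{\Gamma(1+i\lambda)}{\Gamma(1-i\lambda)}\,
\frac{\Gamma(1-i\lambda-\alpha_-)\,\Gamma(1-i\lambda-\alpha'_-)}{\Gamma(1+i\lambda-\alpha_+)\,\Gamma(1+i\lambda-\alpha'_+)} .\]
When $\lambda_1=0$, this point is the limit of $D$ as $y\to1$. The monodromy is a hyperbolic or parabolic isometry of the right half-plane, so the point is purely imaginary. Taking arguments, we find an integer $j$ such that
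\begin{equation}\label{eq:kappa}
\kappa=\tfrac12e^{v/\lambda}E^{j+1/2},\qquad
v=2\arg\Gamma(1+i\lambda)-\sum_{\pm,\pm}\arg\Gamma\Big(\frac{1+i(\lambda\pm\lambda_1\pm\lambda_2)}2\Big).
\end{equation}
Here $\arg\Gamma$ is the continuous branch that vanishes on $\R_+$.

Let $\phi(u)=u-\arctan u$. The product formula for $\Gamma$ gives
\[v=\lambda\log16+2\sum_{n\ge1}\phi\Big(\frac\lambda n\Big)-\sum_{n\text{ odd}}\ \sum_{\pm,\pm}\phi\Big(\frac{\lambda\pm\lambda_1\pm\lambda_2}n\Big).\]
For $\sigma=0$ this is $v_0=\lambda\log16-2\sum(-1)^{n-1}\phi(\lambda/n)$. The series alternates, so
\begin{equation}\label{eq:v0}
\log16-\tfrac23\lambda^2\le v_0/\lambda\le\log16 .
\end{equation}
In general, the identity $\arctan\frac{\lambda+u}n+\arctan\frac{\lambda-u}n=\arg\big((n+i\lambda)^2+u^2\big)$ gives
\[\frac{v_0-v}{\lambda}=\sum_{n\text{ odd}}\ \sum_{u=\lambda_1\pm\lambda_2}\int_0^{u^2}\frac{2n\,ds}{|(n+i\lambda)^2+s|^2}.\]
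The two values of $u^2$ add up to $2\sigma$, and $n^2\le|(n+i\lambda)^2+s|\le n^2+0.08+s$. Keeping only $n=1$ for the lower bound, we obtain
\begin{equation}\label{eq:v}
2.89\,\sigma\le\int_0^{2\sigma}\frac{2\,ds}{(1.08+s)^2}\le\frac{v_0-v}\lambda\le4\sigma\sum_{n\text{ odd}}n^{-3}\le4.21\,\sigma .
\end{equation}
In particular $4\le\frac12e^{v/\lambda}\le8$. Part (c) follows from \eqref{eq:kappa}--\eqref{eq:v} once we know that $j=0$. Since $E\le1.38\cdot10^{-5}$, it is enough to show that
\[\sqrt E/6\le\kappa\le2 .\]

The upper bound holds because $g^P$ omits $\pm\kappa$ on $|w|>1$, and the omitted set has diameter at most $4$.

For the lower bound, use the coordinate $\zeta=\kappa\xi$. The complement of $\Omega_P$ consists of $g^P(\{|w|\ge E^{-1/2}\})$ and, in the two other caps, the concentric disks of radius $e^{-\pi/(2\lambda_i)}\le0.007$. These two disks reduce to points for cusps. Each of the two caps is centered at one of $\pm\kappa$ and omits the other. By Koebe's one-quarter and growth theorems, both disks lie in $|\zeta-\kappa|\le3\kappa$. The growth theorem also gives $|g^P(w)-\kappa|\ge|w|(1-1/|w|)^2\ge|w|/2$ for $|w|\ge E^{-1/2}$. So $\Omega_P$ contains the annulus
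\[3\kappa<|\zeta-\kappa|<\frac1{2\sqrt E},\]
which is homotopic to $\gamma$. It lifts to the annular cover $\sqrt E<|w|<1/\sqrt E$. Comparing moduli gives $1/(6\kappa\sqrt E)\le1/E$, that is, $\kappa\ge\sqrt E/6$. This completes the proof of Lemma \ref{lem:pants}. \qed

\end{document}
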